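\documentclass[reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notations*}{Notations}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\eul}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}

\title[The Short Wave equation on the half-line]{The Short Wave equation on the half-line: a short proof of the Riemann--Hilbert theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

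\begin{document}

\begin{abstract}
Karpenko, Shepelsky and Tylevna represented solutions of the Short Wave equation on the half-line through a Riemann--Hilbert problem. They derived uniqueness for an outflow boundary, and a conditional existence and uniqueness theorem for an inflow boundary. We give a short self-contained proof of these results.

The initial half-line and the boundary are treated as one curve, on which the Riemann--Hilbert problem has an explicit solution. No inverse spectral theory for the initial or boundary values is then needed. The direct analysis reduces to one Volterra estimate, and the nonlinear equation is read off from two Riccati equations.
\end{abstract}

\maketitle

\section{Introduction}

The Short Wave (SW) equation
\begin{equation}\label{SW}
m_t+um_x+2u_x(1+m)=0,\qquad m=-u_{xx},
\end{equation}
is an integrable high-frequency limit of the Camassa--Holm equation. It is the compatibility condition of the Lax pair
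\begin{equation}\label{Lax}
\psi_{xx}=-k^2(1+m)\psi,\qquad
\psi_t=-\Big(u+\frac1{2k^2}\Big)\psi_x+\frac{u_x}2\psi .
\end{equation}
Its connection with the sinh--Gordon equation goes back to Dai and Pavlov \cite{DP}, and a Riemann--Hilbert (RH) treatment on the line was given in \cite{BSZ}.

On the half-line, RH problems come from the unified transform of Fokas \cite{F02,FIS}; see \cite{BS08,K26,KS26} for equations close to \eqref{SW}. Karpenko, Shepelsky and Tylevna \cite{KST} applied this method to \eqref{SW} for $x\ge0$, with
\begin{equation}\label{data}
u(x,0)=u_0(x),\qquad \partial_x^ju(0,t)=v_j(t),\quad j=0,1,2 .
\end{equation}
They represented solutions in the \emph{outflow} case $v_0\le0$ and in the \emph{inflow} case $v_0\ge0$ (Theorems 7.5 and 7.12 there). They deduced that $u_0$ alone determines an outflow solution (Corollary 7.7), and proved an existence and uniqueness theorem for the inflow problem (Theorem 7.13). We know of no other proof of these results.

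Here we prove all four statements, for the same RH problems, using no result of \cite{KST}. The argument is shorter for three reasons.
\begin{enumerate}[(1)]
\item The jump and residue conditions say only that one matrix is analytic in $\C\setminus\{0\}$. On the curve carrying the data, an ordinary differential equation supplies such a matrix, and Liouville's theorem leads to the initial and boundary conditions together. This replaces the three auxiliary RH problems of \cite[Section 5]{KST} and the transformations that link them to the main one.
\item All bounds on eigenfunctions, at $k=0$ and $k=\infty$ and for both signs of $v_0$, come from Lemma \ref{lem:V}.
\item One scalar ratio contains $u$, $u_x$ and $m$. Its two Riccati equations replace the system of relations between matrix coefficients in \cite[Section 6]{KST}.
\end{enumerate}
Several ingredients are borrowed. The two gauges of the Lax pair, the variable $y$ and the RH problems are those of \cite{BSZ,KST}. Deriving a Lax pair from an RH problem is the dressing method \cite{ZS}. Encoding the scattering data by the value of the eigenfunction at the origin is standard in the loop group approach \cite{TU}. The ratio in (3) is a Weyl function, whose evolution has long been used for boundary value problems; see Sakhnovich's survey \cite{S15}.

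Section \ref{sec:2} defines and estimates the eigenfunctions. Section \ref{sec:3} states the RH problem and derives differential equations from it. Section \ref{sec:4} contains the representation (Theorem \ref{thm:rep}), uniqueness (Corollary \ref{cor:uniq}) and existence (Theorem \ref{thm:ex}) results.

\begin{notations*}
We write $\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, $\sigma_3=\diag(1,-1)$, $\C^\pm=\{\pm\Im k>0\}$ and $f^*(k)=\overline{f(\bar k)}$. The standard basis of $\C^2$ is $e_1,e_2$, and $X^{(1)},X^{(2)}$ are the columns of a matrix $X$. The space $H^{n,1}$ consists of the $f$ with $(1+x^2)f^{(j)}\in L^2(0,\infty)$ for $j\le n$.

The time interval $\mathcal I$ is $[0,T]$ or $[0,T)$, with $T<\infty$. A \emph{solution} on $\mathcal I$ is a classical solution of \eqref{SW} on $[0,\infty)\times\mathcal I$ (that is, $u,u_x$ are continuous and $m\in C^1$) such that
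\begin{equation}\label{decay}
u(\cdot,t)\in H^4(0,\infty),\qquad m(\cdot,t)\in H^{2,1}\qquad\text{for each }t\in\mathcal I.
\end{equation}
No uniformity in $t$ is assumed in \eqref{decay}.
\end{notations*}

\section{Eigenfunctions and Spectral Functions}\label{sec:2}

\subsection{The Lax pair along the data curve}
When $1+m>0$, set
\begin{gather*}
\theta=\tfrac14\log(1+m),\qquad \eta(t)=-\int_0^tv_0\sqrt{1-v_2}\,\dd\tau,\\
y=\eta(t)+\int_0^x\sqrt{1+m}\,\dd\xi,\qquad p=\ii ky-\frac{\ii t}{2k}.
\end{gather*}
For a solution, $\dd y=\eul^{2\theta}(\dd x-u\,\dd t)$. In terms of
\[
\tilde\Psi=\tfrac12\Big(\psi-\frac{\psi_x}{\ii k},\ \psi+\frac{\psi_x}{\ii k}\Big)^{\mathsf T},\qquad \Psi=\eul^{\theta\sigma_1}\tilde\Psi,
\]
the Lax pair \eqref{Lax} reads
\begin{align}
\dd\tilde\Psi&=\Big[-\ii k\eul^{-2\theta\sigma_1}\sigma_3\,\dd y+\Big(\frac{u_x}2\sigma_1+\frac{\ii}{2k}\sigma_3\Big)\dd t\Big]\tilde\Psi,\label{L0}\\
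\dd\Psi&=\Big[-\ii k\sigma_3\,\dd y+\Big(\dd\theta+\frac{u_x}2\dd t\Big)\sigma_1+\frac{\ii}{2k}\eul^{2\theta\sigma_1}\sigma_3\,\dd t\Big]\Psi.\label{L}
\end{align}

In the rest of this section only data are given. We assume that $m_0=-u_0''\in H^{2,1}$, $1+m_0>0$, $v_0,v_1\in C[0,T]$, $v_2\in C^1[0,T]$, $1-v_2>0$ and $v_2(0)=u_0''(0)$. In the $(y,t)$-plane, let
\[
\gamma=\{(\eta(t),t):0\le t\le T\}\cup\{(y,0):y\ge0\}.
\]
Along $\gamma$, the coefficients of \eqref{L0} and \eqref{L} involve only the data. Let $\tilde F$ and $F$ be their matrix solutions along $\gamma$ that equal $I$ at the origin. Then
\[
FQ=\eul^{\theta\sigma_1}\tilde F,\qquad Q:=\eul^{\theta(0,0)\sigma_1}.
\]
Both $F$ and $\tilde F$ have determinant $1$, are analytic for $k\ne0$, and are entire when $t=0$. Like $\eul^{p\sigma_3}$, they have the symmetries
\begin{equation}\label{sym}
X(k)=\sigma_1\overline{X(\bar k)}\sigma_1=\overline{X(-\bar k)}.
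\end{equation}
It therefore suffices to make estimates for $\Im k\ge0$.

\subsection{A Volterra estimate}
On an interval with endpoints $-\infty<s_0<s_1\le\infty$, consider
\begin{equation}\label{model}
\phi'=\big(-\ii\lambda\ell'(s)\sigma_3+g(s)\sigma_1+E(s,\lambda)\big)\phi,\qquad \Im\lambda\ge0 .
\end{equation}
Here $\ell$ is continuous, piecewise $C^1$ and nondecreasing, $g\in L^1$ is real, $E$ is traceless, and $\|E\|_{L^1}=O(1/\lambda)$.

\begin{lemma}\label{lem:V}
Equation \eqref{model} has unique solutions $\mu^\pm\eul^{\pm\ii\lambda\ell}$ with $\mu^-(s_0)=e_1$ and $\mu^+(s)\to e_2$ as $s\to s_1$. Put $\delta=\det(\mu^-,\mu^+)=\mu^+_2(s_0)$ and $N=(\mu^-/\delta,\mu^+)$.
\begin{enumerate}[\rm(a)]
\item For large $|\lambda|$, the $\mu^\pm$ are uniformly bounded and $|\delta|\ge\frac12$. If $E=0$, they are uniformly bounded for all $\lambda$, and $|\mu_2^+|^2-|\mu_1^+|^2\ge1$, with equality for real $\lambda$.
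\item If $g=0$ on every interval where $\ell$ is constant, then $N(s)\to I$ as $\lambda\to\ii\infty$.
\item If $\ell(s)=s$ and $g,g'\in L^1$, then $N=I+O(1/\lambda)$ as $\lambda\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $R=g\sigma_1+E$, the conditions on $\mu^\pm$ are equivalent to
\begin{align*}
\mu^-(s)&=e_1+\int_{s_0}^s\diag\big(1,\eul^{2\ii\lambda(\ell(s)-\ell(\tau))}\big)R\mu^-\,\dd\tau,\\
\mu^+(s)&=e_2-\int_s^{s_1}\diag\big(\eul^{2\ii\lambda(\ell(\tau)-\ell(s))},1\big)R\mu^+\,\dd\tau .
\end{align*}
The exponentials have modulus at most $1$. Iteration gives existence, uniqueness and $|\mu^\pm|\le\exp\|R\|_{L^1}$. The rest of (a) follows by integrating, from $s$ to $s_1$, the identity
\[
\big(|\mu_2^+|^2-|\mu_1^+|^2\big)'=-4\ell'\,\Im\lambda\,|\mu_1^+|^2+O(|E|).
\]
Next, Gronwall's inequality applied to $\mu^+-e_2$ gives, for large $|\lambda|$,
\[
|\mu^+(s)-e_2|\le|K(s)|+O\big(\|gK\|_{L^1}+|\lambda|^{-1}\big),\qquad
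K(s)=\int_s^{s_1}\eul^{2\ii\lambda(\ell(\tau)-\ell(s))}g(\tau)\,\dd\tau .
\]
In case (b), $K\to0$ pointwise and boundedly, by dominated convergence. In case (c), $K=O(1/\lambda)$ uniformly, by an integration by parts. The same argument applies to $\mu^--e_1$.
\end{proof}

\subsection{Spectral functions}
On the initial half-line, \eqref{L} has the form \eqref{model} with $s=\ell=y$, $\lambda=k$, $g=\theta_y$ and $E=0$. Define
\[
\binom ba=\mu^+(0),\qquad \binom{\tilde b}{\tilde a}=\eul^{-\ii k\nu}Q^{-1}\binom ba,\qquad \nu=\int_0^\infty\big(\sqrt{1+m_0}-1\big)\dd x .
\]
The iteration shows that these functions are analytic in $\C^+$ and continuous up to $\R$. Since $Q$ preserves the form $|z_2|^2-|z_1|^2$, Lemma \ref{lem:V}(a) gives $|a|\ge1$ and $|\tilde a\eul^{\ii k\nu}|\ge1$. With $P=(\eta(T),T)$, define
\[
\begin{pmatrix}A^*&B\\B^*&A\end{pmatrix}=F(P)^{-1}\eul^{-p(P)\sigma_3},\qquad
\begin{pmatrix}\tilde A^*&\tilde B\\\tilde B^*&\tilde A\end{pmatrix}=\tilde F(P)^{-1}\eul^{\frac{\ii T}{2k}\sigma_3},\qquad d=aA^*-bB^* .
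\]
These are the spectral functions of \cite{KST}, and the \emph{global relation} is
\begin{equation}\label{GR}
(\tilde A\tilde b-\tilde B\tilde a)\eul^{\ii T/k}=O(k),\qquad k\to0,\quad\Im k\ge0 .
\end{equation}
\emph{In the outflow case we put $A=1$, $B=0$ and $d=a$ instead.} In both cases $|d|^2=1+|Ab-Ba|^2$ on $\R\setminus\{0\}$.

Fix $\epsilon>0$ such that $d\neq0$ on $|k|=\epsilon$. For $k\in\C^+$ let
\begin{equation}\label{C}
C(k)=\begin{pmatrix}A^*/d&b\\B^*/d&a\end{pmatrix}\quad(|k|>\epsilon),\qquad
C(k)=Q\begin{pmatrix}1/\tilde a&\tilde b\\0&\tilde a\end{pmatrix}\eul^{-\ii k\nu\sigma_3}\quad(|k|<\epsilon),
\end{equation}
and extend $C$ to $\C^-$ by \eqref{sym}. Then $\det C=1$, and $C^{(2)}=(b,a)^{\mathsf T}$ throughout $\C^+$. Our candidate for the solution of the RH problem is
\begin{equation}\label{M}
M=FC\eul^{p\sigma_3}.
\end{equation}

\begin{lemma}\label{lem:gamma}
At each point of $\gamma$ the following hold for $\Im k\ge0$.
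\begin{enumerate}[\rm(a)]
\item $M^{(1)}$ is bounded as $k\to0$. If \eqref{GR} holds, so is $M^{(2)}$.
\item Suppose that $v_0\ge0$, and that $v_2'=2v_1(1-v_2)$ on every interval where $v_0=0$. Then $M$ is bounded as $k\to\infty$, and $M\to I$ as $k\to\ii\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $t=0$, $F$ is entire and $C$ is bounded near $0$. On the boundary, \eqref{L0} has the form \eqref{model} with
\[
s=\ell=t,\qquad\lambda=-\frac1{2k},\qquad g=\frac{v_1}2,\qquad E=-\ii k\eta'\eul^{-2\theta\sigma_1}\sigma_3 .
\]
Here $\mu^-=\tilde Fe_1\eul^{-\ii t/(2k)}$, $\mu^+=\tilde F(\tilde B,\tilde A)^{\mathsf T}\eul^{\ii t/(2k)}$ and $\delta=\tilde A$. Hence
\[
M^{(1)}=\frac{\eul^{\ii k(\eta-\nu)}}{\tilde a}\eul^{\theta\sigma_1}\mu^-,\qquad
M^{(2)}=\frac{\eul^{\ii k(\nu-\eta)}}{\tilde A}\eul^{\theta\sigma_1}\Big[\tilde a\mu^++(\tilde A\tilde b-\tilde B\tilde a)\eul^{\ii t/k}\mu^-\Big].
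\]
Now use Lemma \ref{lem:V}(a) and $|\eul^{\ii t/k}|\le|\eul^{\ii T/k}|$.

(b) Parametrize all of $\gamma$ by $s\in[-T,\infty)$, with $s=-t$ on the boundary and $s=y$ on the initial half-line. As $v_0\ge0$, the function $\ell=y(s)$ is nondecreasing. So \eqref{L} has the form \eqref{model} with $\lambda=k$, where for $s<0$
\[
g=\frac{v_2'-2v_1(1-v_2)}{4(1-v_2)},\qquad E=-\frac{\ii}{2k}\eul^{2\theta\sigma_1}\sigma_3 .
\]
For $|k|>\epsilon$, the second column of $FC$ is $\mu^+\eul^{\ii ky}$, the first is proportional to $\mu^-$, and the determinant is $1$. Thus $M=N\eul^{-\frac{\ii t}{2k}\sigma_3}$, and Lemma \ref{lem:V}(a),(b) applies.
\end{proof}

\section{The Riemann--Hilbert formalism in $y,t$ variables}\label{sec:3}

\subsection{The RH problem}
Orient $\Sigma=\R\cup\{|k|=\epsilon\}$ so that its $+$ side is
\[
\{k\in\C^+:|k|>\epsilon\}\cup\{k\in\C^-:|k|<\epsilon\}.
\]
Let $J_0=C_+^{-1}C_-$. Multiplying out, we find
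\[
J_0=\begin{pmatrix}1&\frac{aB-bA}{d^*}\\[1mm]\frac{b^*A^*-a^*B^*}{d}&\frac1{dd^*}\end{pmatrix},\quad
\begin{pmatrix}1-\tilde r\tilde r^*&\tilde r^*\eul^{2\ii k\nu}\\-\tilde r\eul^{-2\ii k\nu}&1\end{pmatrix},\quad
\begin{pmatrix}1&0\\q&1\end{pmatrix},\quad
\begin{pmatrix}1&-q^*\\0&1\end{pmatrix}
\]
on $\R\cap\{|k|>\epsilon\}$, on $(-\epsilon,\epsilon)$, and on the upper and lower semicircles, respectively. Here
\[
\tilde r=\frac{\tilde b^*}{\tilde a},\qquad q=\frac{Q_{21}\eul^{-\ii k\nu}}{a\tilde a}-\frac{B^*}{ad}.
\]
This is the jump matrix of \cite[Section 7]{KST} in both cases. As there, the zeros $k_j$ of $d$ in $\C^+\cap\{|k|>\epsilon\}$, if any, are assumed simple. Put $c_j=B^*(k_j)/(a(k_j)d'(k_j))$.

\medskip
\noindent\textbf{The Riemann--Hilbert problem.} Given $(y,t)$, find a $2\times2$ matrix $\hat M(k)$, meromorphic off $\Sigma$, continuous up to $\Sigma\setminus\{0\}$ from each side and bounded near $0$, such that:
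\begin{enumerate}[(1)]
\item $\hat M_-=\hat M_+\eul^{-p\sigma_3}J_0\eul^{p\sigma_3}$ on $\Sigma\setminus\{0\}$.
\item The only poles are simple ones, of $\hat M^{(1)}$ at $k_j$ and of $\hat M^{(2)}$ at $\bar k_j$, with
\[
\Res_{k_j}\hat M^{(1)}=c_j\eul^{2p(k_j)}\hat M^{(2)}(k_j),\qquad
\Res_{\bar k_j}\hat M^{(2)}=\bar c_j\eul^{-2p(\bar k_j)}\hat M^{(1)}(\bar k_j).
\]
\item $\hat M=I+O(1/k)$ as $k\to\infty$.
\end{enumerate}

\begin{lemma}\label{lem:RH}
Conditions {\rm(1)} and {\rm(2)} hold if and only if
\[
\hat F:=\hat M\eul^{-p\sigma_3}C^{-1}
\]
extends analytically to $\C\setminus\{0\}$. A solution $\hat M$ has determinant $1$. It coincides with every matrix that satisfies {\rm(1)} and {\rm(2)}, is bounded near $0$ and $\infty$, and tends to $I$ as $k\to\ii\infty$. In particular, it is unique and satisfies \eqref{sym}.
\end{lemma}

\begin{proof}
Condition (1) says that $\hat F$ has no jump. At $k_j$, condition (2) says that
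\[
\hat M\eul^{-p\sigma_3}\begin{pmatrix}1&0\\-c_j/(k-k_j)&1\end{pmatrix}
\]
is regular. By \eqref{C}, $C$ has this property in place of $\hat M\eul^{-p\sigma_3}$, and $\det C=1$. So the condition means that $\hat F$ is regular at $k_j$. The points $\bar k_j$ are symmetric.

It follows that $\det\hat M=\det\hat F$ is analytic and bounded in $\C\setminus\{0\}$, hence equal to $1$. If $X$ is a second matrix as in the statement, then $X\hat M^{-1}=I$ for the same reason. This applies to the two reflections of $\hat M$ in \eqref{sym}, since $C$ and $\eul^{p\sigma_3}$ are invariant under them.
\end{proof}

We define functions $\hat m,\hat v,\hat u$ of $(y,t)$ by the following expansion, whenever it exists:
\begin{equation}\label{Z}
Z:=\frac{\hat M_{22}-\hat M_{12}}{\hat M_{22}+\hat M_{12}}
=\frac{1-\ii k\hat v-2k^2\hat u+o(k^2)}{\sqrt{1+\hat m}},\qquad k\to0,\quad k\in\ii\R_+ .
\end{equation}
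The solution of \eqref{SW} will be given in the parametric form
\begin{equation}\label{par}
u(x(y,t),t)=\hat u(y,t),\qquad x(y,t)=\int_{\eta(t)}^y\frac{\dd s}{\sqrt{1+\hat m(s,t)}},
\end{equation}
on the domain $\Omega=\{(y,t):y\ge\eta(t),\ t\in\mathcal I\}$.

\subsection{From the RH problem to differential equations}
Following \cite{KST}, consider solutions on $\Omega$ with the expansions
\begin{equation}\label{reg}
\begin{aligned}
\hat M&=I+\hat M_1^\pm/k+o(1/k),&&k\to\infty,\quad k\in\C^\pm,\\
\hat M&=\hat Q\big(I+\ii k\Gamma^\pm+k^2G^\pm+o(k^2)\big),&&k\to0,\quad k\in\C^\pm .
\end{aligned}
\end{equation}
Here the coefficients are $C^1$ in $(y,t)$. The remainder estimates hold also for $\partial_y$ and $\partial_t$ of the remainders, locally uniformly in $(y,t)$ and uniformly in closed subsectors of $\C^\pm$.

By Lemma \ref{lem:RH}, $\hat Q$ is real, commutes with $\sigma_1$ and has determinant $1$. So $\hat Q=\pm\eul^{\hat\theta\sigma_1}$ with $\hat\theta\in C^1$ real. Also $\operatorname{tr}\Gamma^+=0$, and $Z$ is real on $\ii\R_+$. Thus \eqref{Z} holds with the real $C^1$ functions
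\[
\hat m=\eul^{4\hat\theta}-1,\qquad\hat v=2\Gamma^+_{12},\qquad
\hat u=G^+_{12}-\Gamma^+_{11}\Gamma^+_{12}+(\Gamma^+_{12})^2 .
\]
These are the reconstruction formulas of \cite[Section 6]{KST}. Those of \cite[Section 7]{KST} split off a diagonal right factor of $\hat M$, which does not affect $Z$.

\begin{proposition}\label{prop:dress}
Let $v_0\ge0$, and let the RH problem have a solution on $\Omega$ satisfying \eqref{reg}. Then
\begin{equation}\label{Lyt}
\hat F_y=(-\ii k\sigma_3+\hat\theta_y\sigma_1)\hat F,\qquad
\hat F_t=\frac{\ii}{2k}\eul^{2\hat\theta\sigma_1}\sigma_3\hat F .
\end{equation}
Moreover, $\hat\theta_y=2\ii(\hat M_1^+)_{12}$ and
\begin{equation}\label{sys}
\hat\theta_t=-\frac{\hat v}2,\qquad\hat v_t=2\hat u-\frac{\hat v^2}2,\qquad
\hat v_y=-2\sinh2\hat\theta,\qquad\hat u_y=\hat v\eul^{-2\hat\theta}.
\end{equation}
\end{proposition}

\begin{proof}
Since \eqref{reg} gives no control near $\R$, we use increments rather than derivatives. For small real $h\ne0$ with the shifted point in $\Omega$, put
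\begin{align*}
X_h(z)&=\hat F(y+h,t)\hat F(y,t)^{-1}=\hat M(y+h,t)\,\eul^{-\ii z\sigma_3}\hat M(y,t)^{-1},&z&=hk,\\
Y_h(z)&=\hat F(y,t+h)\hat F(y,t)^{-1}=\hat M(y,t+h)\,\eul^{\ii z\sigma_3}\hat M(y,t)^{-1},&z&=h/(2k).
\end{align*}
By Lemma \ref{lem:RH} and the boundedness of $\hat M$ near $0$ and $\infty$, both are entire functions of $z$ of exponential type. Also $X_h(0)=\hat Q(y+h,t)\hat Q(y,t)^{-1}$ and $Y_h(0)=I$.

The region $S=\{(\Im z)^2\le1+(\Re z)^2/4\}$ contains the unit disc, and $\Re z^2\ge\frac35|z|^2-\frac85$ on it. For $z\in\partial S$, the point $k$ lies in fixed closed subsectors of $\C^\pm$. As $h\to0$, it tends uniformly to $\infty$ in the case of $X_h$, and to $0$ in the case of $Y_h$. By \eqref{reg},
\[
\eul^{-z^2}\big(X_h-\eul^{-\ii z\sigma_3}\big)\to0,\qquad
\eul^{-z^2}\big(Y_h-\hat Q\eul^{\ii z\sigma_3}\hat Q^{-1}\big)\to0
\]
uniformly on $\partial S$. These functions vanish at infinity in $S$, so the maximum principle gives uniform convergence on $S$. For fixed $k$, Cauchy's estimates in the unit disc now yield
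\[
X_h=X_h(0)-\ii hk\sigma_3+o(h),\qquad Y_h=I+\frac{\ii h}{2k}\hat Q\sigma_3\hat Q^{-1}+o(h).
\]
This is \eqref{Lyt}. Its coefficients are continuous, so $\hat F$ is $C^1$ in $(y,t)$.

The matrix $\hat M\eul^{-p\sigma_3}=\hat FC$ also solves \eqref{Lyt}. Thus $\partial_y\hat M_{12}=-2\ii k\hat M_{12}+\hat\theta_y\hat M_{22}$, and letting $k\to\ii\infty$ gives the formula for $\hat\theta_y$. Furthermore, $W=\eul^{2\hat\theta}Z$ satisfies
\[
W_t=2\hat\theta_tW+\frac{\ii}{2k}(W^2-1),\qquad
W_y=\ii k\big(\eul^{2\hat\theta}-\eul^{-2\hat\theta}W^2\big).
\]
Insert $W=1-\ii k\hat v-2k^2\hat u+o(k^2)$. The orders $1$ and $k$ of the first equation, and the orders $k$ and $k^2$ of the second, are the four equations \eqref{sys}.
\end{proof}

\section{The main Riemann--Hilbert problem}\label{sec:4}

\subsection{Representation of solutions}

\begin{theorem}\label{thm:rep}
Let $u$ be a solution on $[0,T]$ with $1-u_0''>0$. Assume that on $[0,T]$ either $v_0\le0$, or $v_0\ge0$ and $1-v_2>0$. Then $1+m>0$, the corresponding RH problem has no poles and has a unique solution for each $(y,t)\in\Omega$, and $u$ is given by \eqref{Z} and \eqref{par}.

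In the outflow case the RH problem depends only on $u_0$, and $\eta$ is the greatest solution of
\begin{equation}\label{eta}
\eta'=-\big(\hat u\sqrt{1+\hat m}\big)(\eta,t),\qquad\eta(0)=0 .
\end{equation}
\end{theorem}

\begin{proof}
\textbf{Step 1: the coordinates.} For $\tau>0$, the function $\rho=((1+m)^2+\tau^4)^{1/4}$ satisfies $|\rho_t+(u\rho)_x|\le\tau|u_x|$ by \eqref{SW}. Letting $\tau\to0$, we see that $|1+m|^{1/2}(\dd x-u\,\dd t)$ has a $C^1$ primitive $y$ with $y(0,0)=0$. It is constant on the characteristics $\dot x=u$. It increases to $\infty$ as $x\to\infty$ for each $t$, hence uniformly in $t$ by Dini's theorem. So characteristics stay bounded.

A backward characteristic therefore reaches $t=0$ in the outflow case, and $t=0$ or $x=0$ in the inflow case. By \eqref{SW}, $1+m$ keeps its sign along it. Thus $1+m>0$, and $(x,t)\mapsto(y,t)$ is a $C^1$ diffeomorphism onto $\Omega$.

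In the variables $(y,t)$ we have $\theta_t=-u_x/2$ and $\theta_{yt}=\sinh2\theta$. As \eqref{Lax} is compatible, $F$ extends from $\gamma$ to a solution of \eqref{L} on $\Omega$, analytic in $k\ne0$. It satisfies \eqref{Lyt} without hats. Define $M$ on $\Omega$ by \eqref{M}.

\textbf{Step 2: the second column.} By \eqref{decay}, for each $t$ we have $\theta\in H^1$ and $\theta_y,\theta_{yy}\in L^1$ as functions of $y$. The nonnegative functions
\[
\mathcal E=\theta_y^2+\cosh2\theta-1,\qquad\mathcal P=\theta_t^2+\cosh2\theta-1
\]
satisfy $\mathcal E_t=\mathcal P_y$. Integrating over $[y_0,Y]\times[t,T]$ with $y_0=\max\eta$, and letting $Y\to\infty$, gives
\[
\int_{y_0}^\infty\mathcal E(y,t)\,\dd y\le\int_{y_0}^\infty\mathcal E(y,T)\,\dd y+\int_0^T\mathcal P(y_0,s)\,\dd s .
\]
Hence $\theta$ is bounded on $\Omega$. Fix $k\neq0$ with $\Im k\ge0$. We have
\[
M^{(2)}_t=\frac{\ii}{2k}\big(\eul^{2\theta\sigma_1}\sigma_3+I\big)M^{(2)},\qquad(\sigma_3+I)e_2=0 .
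\]
By Gronwall's inequality and dominated convergence,
\[
|M^{(2)}(y,t)-e_2|=O\Big(|M^{(2)}(y,0)-e_2|+\int_0^T|\theta(y,s)|\,\dd s\Big)\to0,\qquad y\to\infty .
\]
So on each half-line $t=\mathrm{const}$, the column $M^{(2)}$ is the function $\mu^+$ of Lemma \ref{lem:V} for the $y$-equation, for which $E=0$.

\textbf{Step 3: $k\to\infty$.} Let $t_*=0$ in the outflow case and $t_*=T$ in the inflow case. On the half-line $t=t_*$ we have $F(A^*,B^*)^{\mathsf T}\eul^p=\mu^-$, by the definition of $A$ and $B$. Hence $d=\delta$, so $|d|\ge1$ and there are no poles. Moreover, $M(y,t_*)=N=I+O(1/k)$ by Lemma \ref{lem:V}(c).

Since $\eta$ is monotone, the segment from any $(y,t)\in\Omega$ to $(y,t_*)$ lies in $\Omega$. Along it, $F_tF^{-1}$ and $p_t$ are $O(1/k)$. Therefore $M(y,t)=I+O(1/k)$.

\textbf{Step 4: $k\to0$.} The column $M^{(2)}$ is bounded by Step 2 and Lemma \ref{lem:V}(a). The column $M^{(1)}$ is bounded at $(\eta(t),t)$ by Lemma \ref{lem:gamma}(a). It is then bounded at $(y,t)$, because $F_yF^{-1}$ and $p_y$ are bounded near $k=0$. By Lemma \ref{lem:RH}, $M$ is the unique solution of the RH problem.

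\textbf{Step 5: reconstruction.} Fix $t$. The function $\psi=\eul^{-\theta+\ii ky}(M_{22}+M_{12})$ solves the first equation in \eqref{Lax}, and $\sqrt{1+m}\,Z=\psi_x/(\ii k\psi)$. Since $y-x$ has a finite limit as $x\to\infty$, Step 2 shows that $\psi$ is a constant multiple of $\eul^{\ii kx}f$, where $f\to1$ and $f_x\to0$ as $x\to\infty$. By Lemma \ref{lem:V}(a), $f$ is bounded uniformly in $x$ and small $k$. From $f_{xx}+2\ii kf_x=-k^2mf$ we get
\[
f_x=k^2\int_x^\infty\eul^{2\ii k(s-x)}mf\,\dd s .
\]
By \eqref{decay}, $(1+x)m\in L^1$, $\int_x^\infty m\,\dd s=u_x$ and $\int_x^\infty(s-x)m\,\dd s=-u$. Thus $f=1+O(k^2)$ uniformly in $x$, and $f_x=k^2(u_x-2\ii ku+o(k))$. Consequently,
\[
\sqrt{1+m}\,Z=1+\frac{f_x}{\ii kf}=1-\ii ku_x-2k^2u+o(k^2).
\]
This proves \eqref{Z} with $(\hat m,\hat v,\hat u)=(m,u_x,u)$, and hence \eqref{par} and \eqref{eta}.

Finally, $\hat u\sqrt{1+\hat m}$ is Lipschitz in $y$ on bounded subsets of $\Omega$. If $\zeta$ is any solution of \eqref{eta}, then $(\zeta-\eta)'\le L(\zeta-\eta)$ wherever $\zeta>\eta$, for some constant $L$. So $\zeta\le\eta$.
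\end{proof}

\begin{corollary}\label{cor:uniq}
An outflow solution as in Theorem \ref{thm:rep} is determined by $u_0$. An inflow solution is determined by $u_0,v_0,v_1,v_2$.
\end{corollary}

\begin{proof}
These data determine the RH problem and $\eta$, and hence \eqref{par}.
\end{proof}

\subsection{Initial Boundary Value Problem}

\begin{theorem}\label{thm:ex}
Let the data $u_0,v_0,v_1,v_2$ satisfy the following conditions.
\begin{enumerate}[\rm(1)]
\item $u_0''\in H^{2,1}$ and $v_j\in H^2(0,T)$ for $j=0,1,2$.
\item \begin{enumerate}[\rm(i)]
\item $u_0^{(j)}(0)=v_j(0)$ for $j=0,1,2$;
\item $v_2'=2v_1(1-v_2)$ on every interval where $v_0=0$;
\item $v_1'=2v_0-v_0v_2-v_1^2/2$ on $[0,T]$.
\end{enumerate}
\item $1-u_0''>0$, $1-v_2>0$ and $v_0\ge0$.
\item The global relation \eqref{GR} holds.
\item The inflow RH problem has a solution on $\Omega$ satisfying \eqref{reg}. For each $t\in\mathcal I$, the functions $(\hat M_1^+)_{12}$, $\hat m$, $\hat v$, $\hat u$ of $y$ belong to $H^{1,1}$.
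\end{enumerate}
Then problem \eqref{SW}, \eqref{data}, \eqref{decay} has a unique solution on $\mathcal I$. It is given by \eqref{Z} and \eqref{par}.
\end{theorem}

\begin{remark}
The choice $\mathcal I=[0,T)$ is \cite[Theorem 7.13]{KST}. There the decay condition is printed with $t\in[0,T]$, although the RH solution, and with it $u$, is defined only for $t<T$. We read that condition on the interval where (5) is assumed. The endpoint is included whenever (5) holds at $t=T$.
\end{remark}

\begin{proof}
\textbf{Step 1: the RH solution on $\gamma$.} On $\gamma$, the matrix $M\eul^{-p\sigma_3}C^{-1}=F$ is analytic for $k\ne0$. By Lemma \ref{lem:gamma} and symmetry, $M$ is bounded near $0$ and $\infty$ and tends to $I$ as $k\to\ii\infty$. Lemma \ref{lem:RH} gives $\hat M=M$, that is,
\[
\hat F=F\qquad\text{on }\gamma\cap\Omega .
\]

\textbf{Step 2: the values on $\gamma$.} By \eqref{Lyt} and the first equation in \eqref{sys}, $\hat F$ solves \eqref{L} with $(\hat\theta,\hat v)$ in place of $(\theta,u_x)$. The two equations for $\hat F=F$ along $\gamma$ must have the same coefficients.

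On the boundary, the terms of order $1/k$ give $\hat\theta=\theta$. The terms of order $1$ then give $\hat v=v_1$. On the initial half-line we get $\hat\theta_y=\theta_y$, so $\hat\theta=\theta$ there too, by equality at the corner.

Now differentiate $\hat v(\eta(t),t)=v_1(t)$, using \eqref{sys} and $\eta'=-v_0\eul^{2\theta}$:
\[
v_1'=\hat v_t+\eta'\hat v_y=2\hat u-v_1^2/2-v_0v_2 .
\]
Comparison with (2)(iii) shows that $\hat u=v_0$ on the boundary.

\textbf{Step 3: return to the variable $x$.} For $x(y,t)$ as in \eqref{par}, Step 2 and \eqref{sys} give
\[
x_y=\eul^{-2\hat\theta},\qquad x_t=v_0+\int_{\eta(t)}^y\hat u_y\,\dd s=\hat u .
\]
By (5), $\hat\theta\to0$ as $y\to\infty$. So $(y,t)\mapsto(x,t)$ is a $C^1$ diffeomorphism of $\Omega$ onto $[0,\infty)\times\mathcal I$. For $u$ defined by \eqref{par}, equations \eqref{sys} become
\[
u_x=\hat v,\qquad u_{xx}=-\hat m,\qquad m_t+um_x=\hat m_t=-2u_x(1+m).
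\]
Thus $u$ solves \eqref{SW}. Step 2 gives the three boundary conditions and $m(\cdot,0)=m_0$. Together with (2)(i), the latter gives $u(\cdot,0)=u_0$.

\textbf{Step 4: decay and uniqueness.} Fix $t$. The function $\hat\theta_y=2\ii(\hat M_1^+)_{12}$ is $C^1$ and belongs to $H^{1,1}$. So $\hat\theta$ and $\hat\theta_y$ are bounded, and $1+x$ is comparable to $1+|y|$. Condition (5) and the formulas
\[
m_x=4\eul^{6\hat\theta}\hat\theta_y,\qquad m_{xx}=4\eul^{8\hat\theta}\big(\hat\theta_{yy}+6\hat\theta_y^2\big)
\]
now give \eqref{decay}. Uniqueness follows from Corollary \ref{cor:uniq}, applied on each $[0,T']\subset\mathcal I$.
\end{proof}

\section{Concluding Remarks}

As in \cite{KST}, the existence theorem is conditional: solvability of the inflow RH problem is a hypothesis. The proof shows what the other hypotheses are for. The global relation bounds one column of $M$ at $k=0$. Condition (2)(ii) normalizes $M$ at infinity, and (2)(iii) identifies $u(0,t)$.

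The proof also shows that $a$ never vanishes, and that $d$ does not vanish when the data come from a solution on $[0,T]$. The residue conditions allowed for in the representation theorems of \cite{KST} are therefore empty.

\end{document}
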